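\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An $n\log^{1+\varepsilon} n$ Bound for Bounded-Degree Even Subgraphs\\ of Linear Triple Systems from Spreading Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
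A nonempty subgraph of a hypergraph is \emph{even} if all of its degrees are even, and \emph{$b$-bounded} if all of its degrees are at most $b$. Let $f_b(n)$ be the largest number of edges in an $n$-vertex linear $3$-uniform hypergraph with no $b$-bounded even subgraph. In 2012, Dellamonica, Haxell, \L uczak, Mubayi, Nagle, Person, R\"odl, Schacht and Verstra\"ete showed that for fixed $b\ge 12$, the ratio $f_b(n)/n$ lies between $\Omega(\log n/\log\log n)$ and $O(\log^2 n)$.

We improve both bounds, and show that the exponent of the logarithm tends to $1$ as $b$ grows. For every $\eps>0$ there is a constant $b=O(1/\eps^2)$ with $f_b(n)\le n(\log n)^{1+\eps}$ for large $n$, while $f_b(n)=\Omega(n\log n)$ for every fixed $b$. The main new tool is a duality theorem for properly edge-colored graphs. Either some random walk on the graph rarely returns to any color or vertex, or a few colors and vertices already account for a dense subgraph. This lets us work with walks that are much longer than the degree of the graph.
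\end{abstract}

\tableofcontents

\section{Introduction}

A $3$-uniform hypergraph, or $3$-graph, is \emph{linear} if no two of its edges share more than one vertex. A nonempty set of edges is an \emph{even subgraph} if it covers each vertex an even number of times. Equivalently, it is a linear dependency over $\mathbb{F}_2$ among the columns of the incidence matrix, so any $n+1$ edges on $n$ vertices contain one. The subject becomes interesting once the dependency has to be sparse. One way to ask for sparsity is to bound the number of edges. This is the setting of Naor and Verstra\"ete~\cite{NV08} and of Feige's conjecture~\cite{Fei08}, which was proved up to logarithmic factors in~\cite{GKM22} and recently in full in~\cite{BKNPW26,SH26}.

The other natural way is to bound the degrees. Call a subgraph \emph{$b$-bounded} if its maximum degree is at most $b$, and let $f_b(n)$ be the largest number of edges in a linear $3$-graph on $n$ vertices with no $b$-bounded even subgraph. The function $f_b(n)$ is nonincreasing in $b$. The case $b=2$ asks for a $2$-regular subgraph, and so it is a hypergraph analog of the Erd\H{o}s--Sauer problem on regular subgraphs~\cite{PRS95,JS23}. Bounds for short dependencies do not answer this question. A few vertices may meet every edge, and then even a short dependency can use those vertices many times.

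The study of $f_b(n)$ was begun by Dellamonica, Haxell, \L uczak, Mubayi, Nagle, Person, R\"odl, Schacht and Verstra\"ete~\cite{DHL12}. Their main theorem states that for $b\ge 12$,
\begin{equation}\label{eq:dhl}
\Omega\Big(\frac{n\log n}{b\log\log n}\Big)\le f_b(n)\le O(n\log^2 n).
\end{equation}
For $b=2$ they proved the lower bound $\Omega(n\log n)$ and conjectured that $f_2(n)=n^{1+o(1)}$. Janzer, Sudakov and Tomon~\cite{JST22} confirmed this with the bound $f_2(n)\le n\exp(O(\sqrt{\log n\log\log n}))$. We know of no published improvement to either side of~\eqref{eq:dhl} for $b\ge12$. This leaves the following question: \emph{does it take one factor of $\log n$, or two, to force an even subgraph of bounded degree?}

We show that the answer is essentially one. All logarithms are to base $2$.

\begin{mtheorem}\label{thm:upper}
Let $a\ge 3$ be an integer, let $b\ge 400a^2$, and let $n$ be sufficiently large in terms of $a$. Then $f_b(n)\le n(\log n)^{1+9/a}$.
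\end{mtheorem}

\begin{mtheorem}\label{thm:lower}
For all $b\ge 2$ and $n\ge(2b)^{200}$, we have $f_b(n)\ge \dfrac{n\log n}{800\log(2b)}$.
\end{mtheorem}

Thus, for each large fixed $b$,
\[
\Omega(n\log n)\le f_b(n)\le n(\log n)^{1+O(1/\sqrt b)} .
\]
In particular, no exponent larger than $1$ gives a lower bound valid for all constant $b$. Moreover, $f_b(n)=n(\log n)^{1+o(1)}$ whenever $b=b(n)$ tends to infinity, however slowly, with $\log b=(\log n)^{o(1)}$. Theorem~\ref{thm:lower} removes the factor $\log\log n$ from~\eqref{eq:dhl}, and extends to every $b$ the order of magnitude that~\cite{DHL12} obtained for $b=2$.

Our proof splits the hypergraph into $O(\log n)$ properly edge-colored graphs, and must then make use of graphs of degree only $(\log n)^{\eps}$. It needs walks of length up to $\log n$ in these graphs that use each color a bounded number of times. Such walks cannot be built greedily, as a walk may have used up all the colors at its current vertex. Our main technical contribution, Theorem~\ref{thm:spreading}, is a substitute for the greedy argument. It finds edge weights under which the random walk has this property, unless a small set of colors and vertices accounts for a dense subgraph. Dense subgraphs with few colors turn out to be useful too. They contain small gadgets in which every color cancels, and gadgets from different graphs can be combined.

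\parhead{What remains open.} We do not determine the order of $f_b(n)$ for any single fixed $b$. We have not optimized constants, and the exponent in Theorem~\ref{thm:upper} drops below $2$ only for $b\ge 40000$. In particular, we prove no new upper bound for $2$-regular subgraphs. Our results suggest that $f_b(n)=n(\log n)^{1+o(1)}$ for every fixed $b\geq 2$.

\section{Proof Overview}\label{sec:overview}

This section describes the proof of Theorem~\ref{thm:upper} informally; the later sections do not depend on it. We first recall a counting argument that loses two logarithms, and then explain how to save one of them.

\subsection{The counting argument and its two logarithms}

Suppose that every edge of the hypergraph meets a set $T$ of $t$ vertices. View the triple $\{u,v,c\}$ with $c\in T$ as an edge $uv$ of color $c$. By linearity, the result is a properly edge-colored graph. We want a bounded-degree subgraph in which every vertex and every color appears an even number of times.

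Take about $t/\log n$ disjoint rainbow paths of length $\log n$. Record their endpoints, and the set of colors that they use. There are only $2^{O(t)}$ possible records. If each step of each path can be chosen in $K$ ways, for a large constant $K$, then two different systems of paths have the same record. Their symmetric difference is the subgraph that we want. Janzer, Sudakov and Tomon~\cite{JST22} use a more delicate version of this count for $2$-regular subgraphs.

The count needs paths that use a constant fraction of the $t$ colors. If the construction stops early, then the few colors and vertices used so far form a new set $T'$ with $|T'|\le t/2$, and the edges avoiding $T'$ have few long rainbow paths. We set these edges aside as one \emph{level} and repeat with $T'$. This produces $O(\log n)$ levels. A graph of minimum degree $C\log n$ has many rainbow paths of length $\log n$, so each level has $O(n\log n)$ edges. The total is $O(n\log^2 n)$.

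\subsection{Links between levels}

Neither logarithm can be removed by itself. The construction for Theorem~\ref{thm:lower} has $\Omega(\log n)$ levels, each a single matching. On the other hand, one level can have degree $d\approx\log n/(b\log\log n)$: take a $d$-regular graph with $d$ colors and girth greater than $bd$. We must show that the two examples cannot be combined.

The second example has so few colors that many walks from one vertex use the same set of colors. Two such walks together form a path in which every color cancels. We call this a \emph{link} between its two ends. A link behaves like an edge with no color. If we can find about $n\log n$ links in total, then they contain a cycle that uses each color only a few times, and this cycle is an even subgraph. No counting of colors is needed at this stage, so links from different levels can be mixed freely. It therefore suffices to show that within a level, every subgraph of density $(\log n)^{\eps}$ contains a link.

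\subsection{Long walks in graphs of small degree}

To find either a link or a long path, we need walks that may be far longer than the degree. We use a random walk with suitable edge weights. For a color $c$, let $P_c$ be the part of the transition operator $P$ that uses edges of color $c$. If $\|P+\lambda P_c\|\le 1+1/k$, then a walk of length $k$ is unlikely to use $c$ more than $\beta$ times, with a bound that decays like $\lambda^{-\beta}$. We take $\lambda$ to be a small power of $\log n$ and $\beta$ a large constant. This is why the degree bound $b$ grows as $\eps$ shrinks.

The norm condition is a family of linear inequalities in the edge weights. If they have no solution, the minimax theorem assigns to each vertex a unit vector, which one can think of as a distribution over colors. For most edges, the distribution changes little along the edge, compared to the mass that it gives to the color of that edge. Sampling a tuple of colors from these distributions yields a set of at most $k$ colors that spans a dense subgraph. Vertices are handled in the same way as colors.

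We apply this alternative at a decreasing sequence of lengths $k$. At the largest length, good weights would give the long paths that a level does not have. So we pass to a dense subgraph with few colors, and try a smaller $k$. After boundedly many rounds, we reach a graph that has good weights for length $k$ and not many more than $k$ colors. Such a graph contains a link.

\parhead{Roadmap.} Section~\ref{sec:prelims} fixes notation. In Section~\ref{sec:main} we construct the levels and reduce Theorem~\ref{thm:upper} to two statements about links. Section~\ref{sec:spreading} constructs the edge weights. We use them in Section~\ref{sec:links} to find many links, and in Section~\ref{sec:chain} we join the links together. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Colored graphs}

We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of a graph $G$. The \emph{density} $\dens(G)$ is the maximum of $e(G')/v(G')$ over the nonempty subgraphs $G'$. The density of a union of two graphs is at most the sum of their densities. We write $\oplus$ for symmetric difference. For a walk $W$, let $\odd(W)$ be the set of edges that $W$ traverses an odd number of times.

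\begin{definition}[Labels and load]
A \emph{colored graph} is a simple graph with a proper edge-coloring. Colors are regarded as distinct from vertices. Each edge carries three \emph{labels}: its two ends and its color. For a set $S$ of labels, $G_S$ consists of the edges that carry a label in $S$, and $G-S$ consists of the other edges. The \emph{load} of a set of edges is the largest number of its edges that carry a common label. The load of a walk is defined in the same way, counting steps. A nonempty set of edges is \emph{even} if each label is carried by an even number of its edges.
\end{definition}

\begin{fact}\label{fact:represent}
Let $H$ be a linear $3$-graph. For some of its edges $h$, choose a vertex $c(h)\in h$, and give the pair $h\setminus\{c(h)\}$ the color $c(h)$. The result is a colored graph. An even set of load at most $\ell$ in this graph corresponds to a $2\ell$-bounded even subgraph of $H$.
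\end{fact}
\begin{proof}
By linearity, no pair arises twice, and no two pairs of the same color meet. The degree of $z$ in a set of triples is the number of the corresponding pairs that contain $z$, plus the number that have color $z$.
\end{proof}

We will also use the following standard fact.

\begin{fact}\label{fact:core}
Let $G$ be a graph with a positive integer $K_v$ for each vertex $v$. If $e(G)>\sum_vK_v$, then $G$ has a nonempty subgraph in which every vertex $v$ has degree greater than $K_v$.
\end{fact}
\begin{proof}
Repeatedly delete a vertex $v$ of degree at most $K_v$. This removes at most $\sum_vK_v$ edges.
\end{proof}

\subsection{Parameters}

Throughout Sections~\ref{sec:main}--\ref{sec:chain}, the integer $a\ge3$ is fixed, $n$ is sufficiently large, and all graphs have at most $n$ vertices. We set
\[
R=\lceil(\log n)^{1/a}\rceil,\qquad L=R^a,\qquad \lambda=R^{1/a},\qquad K=R^3,\qquad g=R^7,\qquad \beta=3a^2+1 .
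\]
Then $\beta$ is a constant, and
\begin{equation}\label{eq:params}
\log n\le L=(1+o(1))\log n,\qquad \lambda^{\beta-1}=L^3,\qquad \lambda\ge 2048\log(2L),\qquad \lambda\le K\le L .
\end{equation}
A colored graph is \emph{clean} if it has no even set of load at most $56\beta$.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:main}

The first definition isolates what the counting argument needs from a family of paths.

\begin{definition}[Bundles]\label{def:bundle}
A \emph{bundle of size $j\ge1$} in a colored graph is a random set $F$ of edges with the following properties.
\begin{enumerate}
\item[(1)] The set $F$ always has at most $j$ edges, load at most $2\beta$, and even degree at every vertex.
\item[(2)] For every set $F^*$ of edges with maximum degree at most $2\beta$, we have $\Pr[F\subseteq F^*]\le 2^{-7j}$.
\end{enumerate}
A graph is \emph{bundle-free} if it has no bundle of any size. This property passes to subgraphs.
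\end{definition}

\begin{definition}[Links]
A \emph{link} is a set of at most $2L$ edges, of load at most $2\beta$, in which every color appears an even number of times and exactly two vertices have odd degree. These two vertices are its \emph{ends}. A vertex \emph{lies on} a link if it belongs to one of its edges, so at most $4L$ vertices lie on a link.

A \emph{link system} is a partition of the colors into \emph{classes}, together with a family of links. Each link must use colors from only one class, and no two links of the same class may share an end.
\end{definition}

The proof has three ingredients. The first splits the hypergraph into levels.

\begin{lemma}[Decomposition into levels]\label{lem:levels}
Let $H$ be a linear $3$-graph on $n$ vertices with no $112\beta$-bounded even subgraph. Then there is a clean colored graph $G$ with $e(G)=e(H)$ that is the union of at most $2L$ bundle-free graphs with pairwise disjoint sets of colors.
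\end{lemma}

The other two say that each level has many links, and that the whole graph does not.

\begin{theorem}[Finding links]\label{thm:links}
Every clean, bundle-free colored graph $G$ has a link system with at least
\[
\frac{e(G)/2-65gn}{2^{14}g\log L}
\]
links, in which each vertex lies on at most $4L^{10}$ links.
\end{theorem}

\begin{theorem}[Joining links]\label{thm:chain}
In a clean colored graph, a link system in which each vertex lies on at most $8L^{11}$ links has at most $4Ln$ links.
\end{theorem}

We prove Lemma~\ref{lem:levels} in Section~\ref{sec:levels}, Theorem~\ref{thm:links} in Section~\ref{sec:links}, and Theorem~\ref{thm:chain} in Section~\ref{sec:chain}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $H$ be a linear $3$-graph on $n$ vertices with no $b$-bounded even subgraph. Since $b\ge400a^2\ge112\beta$, Lemma~\ref{lem:levels} applies. Use Theorem~\ref{thm:links} in each level. The levels have disjoint colors, so together the resulting systems form a link system in $G$, in which each vertex lies on at most $2L\cdot4L^{10}$ links. By Theorem~\ref{thm:chain},
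\[
\frac{e(H)/2-130gLn}{2^{14}g\log L}\le 4Ln .
\]
Hence $e(H)\le 2^{18}gLn\log L\le R^8Ln=nL^{1+8/a}\le n(\log n)^{1+9/a}$ for large $n$.
\end{proof}

\subsection{Decomposition into levels: proof of Lemma~\ref{lem:levels}}\label{sec:levels}

\begin{lemma}\label{lem:halve}
Let $G$ be a clean colored graph with at most $t$ colors, where $t\ge1$. Then $G-X$ is bundle-free for some set $X$ of at most $t/2$ labels.
\end{lemma}
\begin{proof}
Suppose not, and fix a bundle in $G-X$ for every such $X$. We sample sets $F_1,F_2,\dots$ as follows. Suppose that $F_1,\dots,F_i$ came from bundles of sizes $j_1,\dots,j_i$. If $j_1+\dots+j_i>t/6$, we stop. Otherwise, the set $X$ of labels carried by $F_1\cup\dots\cup F_i$ has size at most $t/2$, and we sample $F_{i+1}$ from the bundle in $G-X$.

Let $F$ be the union of the sampled sets. They share no labels, so $F$ has load at most $2\beta$ and even degree at every vertex. Fix a possible value $F^*$ of $F$. By property~(2) of a bundle, the quantity
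\[
2^{7(j_1+\dots+j_i)}\cdot\one[F_1,\dots,F_i\subseteq F^*]
\]
is a supermartingale that starts at $1$. The process stops after a bounded number of steps, so $\Pr[F=F^*]\le 2^{-7t/6}<2^{-t}$. Therefore $F$ takes more than $2^t$ values, and two of them have the same set of colors of odd multiplicity. Their symmetric difference is an even set of load at most $4\beta$, which is impossible in a clean graph.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
Every colored graph obtained from $H$ as in Fact~\ref{fact:represent} is clean. Let $T_0=V(H)$. Given a nonempty set $T_j$, form a colored graph $G^{(j)}$ from all the edges $h\in H$ that meet $T_j$, choosing $c(h)\in T_j$. Apply Lemma~\ref{lem:halve} with $t=|T_j|$ to obtain a set $X_j$ of labels. Let $T_{j+1}$ be the set of vertices of $H$ that occur in $X_j$, either as vertices or as colors. Then $|T_{j+1}|\le|T_j|/2$, so at most $1+\log n\le2L$ of the sets $T_j$ are nonempty.

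The \emph{level} of an edge $h$ is the largest $j$ for which $h$ meets $T_j$. Let $G_j$ be the subgraph of $G^{(j)}$ formed by the edges of level $j$. These edges avoid $T_{j+1}$, so $G_j\subseteq G^{(j)}-X_j$, and $G_j$ is bundle-free. Each color of $G_j$ belongs to $T_j$ and to no later set $T_i$, so different levels have disjoint colors. The union $G$ of the graphs $G_j$ represents each edge of $H$ exactly once. By Fact~\ref{fact:represent}, it is a clean colored graph.
\end{proof}

\section{Spreading Random Walks}\label{sec:spreading}

A \emph{weighting} of a graph $G$ is a probability distribution $\mu$ on its edges. We write $\mu(v)=\sum_{e\ni v}\mu(e)$. The associated random walk moves from $u$ to $v$ with probability $\mu(uv)/\mu(u)$. Its stationary distribution gives mass $\mu(v)/2$ to $v$.

\begin{definition}[Diffuse and spreading weightings]
Given positive integer thresholds $(K_v)_{v\in V(G)}$, a weighting $\mu$ is \emph{diffuse} if $\mu(e)\le\mu(v)/K_v$ whenever $v\in e$. Unless we say otherwise, $K_v=K$ for all $v$. For a label $x$, let $E_x$ be the set of edges that carry $x$. We say that $\mu$ is \emph{$k$-spreading for $x$} if every function $f\colon V(G)\to[0,\infty)$ satisfies
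\begin{equation}\label{eq:spread}
2\lambda\sum_{uv\in E_x}\mu(uv)f(u)f(v)\ \le\ \sum_{uv\in E(G)}\mu(uv)\big(f(u)-f(v)\big)^2+\frac1k\sum_{v}\mu(v)f(v)^2 .
\end{equation}
It is \emph{$k$-spreading} if this holds for every label.
\end{definition}

\subsection{Existence of spreading weightings}

\begin{theorem}\label{thm:spreading}
Let $G$ be a colored graph with thresholds $(K_v)$, let $\mathcal X$ be a set of labels, and let $k\ge1$ be an integer. Suppose that $\dens(G_S)\le D$ for every $S\subseteq\mathcal X$ with $|S|\le k$, and that
\[
e(G)>\sum_vK_v+512\lambda^2\log(2k)\,D\,v(G).
\]
Then $G$ has a diffuse weighting that is $k$-spreading for every label in $\mathcal X$.
\end{theorem}

The sampling step below uses the fact that inner products of unit vectors multiply under tensor products. We borrow this device from the rounding of repeated unique games in~\cite{BHHRRS08}.

\begin{proof}
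Suppose that there is no such weighting.

\parhead{Step 1: a dual certificate.} The diffuse weightings form a compact convex set $\mathcal M$. If every vertex $v$ of a nonempty subgraph has degree at least $K_v$, then the uniform distribution on the edges of that subgraph lies in $\mathcal M$. In particular, $\mathcal M$ is nonempty by Fact~\ref{fact:core}. For $x\in\mathcal X$ and $f\ge0$, put
\[
w_{x,f}(uv)=2\lambda\,\one[uv\in E_x]\,f(u)f(v)-\big(f(u)-f(v)\big)^2-\frac{f(u)^2+f(v)^2}{k}.
\]
Inequality~\eqref{eq:spread} says that $\sum_e\mu(e)w_{x,f}(e)\le0$. So for every $\mu\in\mathcal M$, some pair $(x,f)$ makes this sum positive. By compactness, finitely many pairs $(x_1,f_1),\dots,(x_m,f_m)$ suffice. By the minimax theorem, some convex combination $w$ of the functions $w_{x_j,f_j}$ has $\sum_e\mu(e)w(e)>0$ for all $\mu\in\mathcal M$. Since $w_{x,f}$ is a quadratic form in $f$, we may rescale the $f_j$ and assume that $w=\sum_jw_{x_j,f_j}$.

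Call an edge $e$ \emph{positive} if $w(e)>0$. No weighting in $\mathcal M$ is supported on the remaining edges, so there are at most $\sum_vK_v$ of them by Fact~\ref{fact:core}. Thus
\begin{equation}\label{eq:manypositive}
\text{more than } 512\lambda^2\log(2k)\,D\,v(G)\text{ edges are positive.}
\end{equation}

\parhead{Step 2: normalizing.} Write the vector $(f_1(v),\dots,f_m(v))$ as $\alpha_v\phi(v)$, where $\alpha_v\ge0$ and $\phi(v)$ is a Euclidean unit vector with nonnegative entries. For an edge $e=uv$, let
\[
\rho=\sum_j\phi_j(u)\phi_j(v),\qquad \theta=\sum_{j:\,e\in E_{x_j}}\phi_j(u)\phi_j(v),
\]
so that $0\le\theta\le\rho\le1$. Using $\alpha_u^2+\alpha_v^2\ge2\alpha_u\alpha_v$, we get
\[
w(e)=2\alpha_u\alpha_v(\lambda\theta+\rho)-\Big(1+\frac1k\Big)(\alpha_u^2+\alpha_v^2)\le2\alpha_u\alpha_v\Big(\lambda\theta-(1-\rho)-\frac1k\Big).
\]
Hence a positive edge has $\lambda\theta>1/k$ and $\rho>1-\lambda\theta$.

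For a positive edge $e$, let $s=s(e)$ be the largest power of $2$ that is at most $\max\{1,1/(4\lambda\theta)\}$. Then $1\le s\le k$ and $s\theta\ge1/(8\lambda)$. If $s\ge2$, then $2\lambda\theta s\le1/2$, and so $(\rho-\theta)^{s-1}\ge(1-2\lambda\theta)^{s-1}\ge1/2$. For every value of $s$, it follows that
\begin{equation}\label{eq:gain}
\rho^s-(\rho-\theta)^s\ge\frac{s\theta}{2}\ge\frac1{16\lambda}.
\end{equation}

\parhead{Step 3: sampling a set of labels.} Fix a power of two $s\le k$. For a tuple $J=(j_1,\dots,j_s)\in[m]^s$, define
\[
S(J)=\{x_{j_1},\dots,x_{j_s}\},\qquad \psi_J(v)=\prod_{i=1}^s\phi_{j_i}(v).
\]
Then $\sum_J\psi_J(v)^2=1$ for every $v$. Let $e=uv$ be a positive edge with $s(e)=s$, and let $\sum'$ denote a sum over the tuples $J$ with $e\in G_{S(J)}$. The left side of~\eqref{eq:gain} equals $\sum'\psi_J(u)\psi_J(v)$. Write each product as a minimum times a maximum. The squares of the maxima sum to at most $2$, so the Cauchy--Schwarz inequality gives
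\begin{equation}\label{eq:edgewise}
{\sum}'\min\{\psi_J(u)^2,\psi_J(v)^2\}\ge\frac12\Big(\frac1{16\lambda}\Big)^2=\frac1{512\lambda^2}.
\end{equation}

On the other hand, fix $J$ and let $U_\tau=\{v:\psi_J(v)^2>\tau\}$. Since $\dens(G_{S(J)})\le D$,
\[
\sum_{uv\in G_{S(J)}}\min\{\psi_J(u)^2,\psi_J(v)^2\}=\int_0^\infty e\big(G_{S(J)}[U_\tau]\big)\,d\tau\le D\int_0^\infty|U_\tau|\,d\tau=D\sum_v\psi_J(v)^2 .
\]
Summing over $J$ makes the right side $D\,v(G)$. By~\eqref{eq:edgewise}, at most $512\lambda^2D\,v(G)$ positive edges have $s(e)=s$. There are at most $\log(2k)$ values of $s$, which contradicts~\eqref{eq:manypositive}.
\end{proof}

\subsection{The load and entropy of a spreading walk}

The first part of the next lemma uses a perturbed transition operator, as in Gillman's tail bound for random walks~\cite{Gil98}.

\begin{lemma}\label{lem:walk}
Let $1\le k\le L$, and let $\mu$ be a diffuse, $k$-spreading weighting of a colored graph. Let $W$ be the associated random walk with $k$ steps.
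\begin{enumerate}
\item[(1)] If $W$ starts from the stationary distribution, then $\Pr[\load(W)\le\beta]\ge3/4$.
\item[(2)] For every starting vertex and every set $F^*$ of edges with maximum degree at most $3\beta$,
\[
\Pr\big[\load(W)\le\beta\text{ and }\odd(W)\subseteq F^*\big]\le(16\beta/K)^{k/2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We discard the vertices with $\mu(v)=0$, and use the inner product $\ip{f}{f'}=\frac12\sum_v\mu(v)f(v)f'(v)$. Let $P$ be the transition operator, and let $P_xf(u)=\sum_{v:\,uv\in E_x}\mu(uv)f(v)/\mu(u)$. Both operators are self-adjoint. Let $M=P+\lambda P_x$. After division by $2$, inequality~\eqref{eq:spread} says that $\ip{f}{Mf}\le(1+1/k)\ip{f}{f}$ for all $f\ge0$. Since $M$ has nonnegative entries, $\|M\|\le1+1/k$.

Let $Z_i$ indicate that step $i$ carries the label $x$. For $1\le s<t\le k$,
\[
\E\Big[Z_sZ_t\prod_{s<i<t}(1+\lambda Z_i)\Big]=\ip{P_x\one}{M^{t-s-1}P_x\one}\le3\ip{P_x\one}{P_x\one}\le3\mu(E_x),
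\]
where the last step uses $0\le P_x\one\le1$. If more than $\beta$ steps carry $x$, and $s$ and $t$ are the first and last of them, then the random variable on the left is at least $\lambda^{\beta-1}=L^3$. Now sum over $s$, $t$ and $x$. As $\sum_x\mu(E_x)=3$, we obtain $\Pr[\load(W)>\beta]\le9k^2/L^3\le1/4$. This proves~(1).

For~(2), call a step \emph{tied} if the walk before it has load at most $\beta$, and its edge either lies in $F^*$ or has been traversed before. Given the past, at most $4\beta$ edges would make the next step tied, and each has probability at most $1/K$. On the event in question, every edge outside $F^*$ is traversed an even number of times, so at least $k/2$ steps are tied. A union bound over the positions of these steps gives probability at most $2^k(4\beta/K)^{k/2}$.
\end{proof}

\section{Finding Links in a Bundle-Free Graph}\label{sec:links}

This section proves Theorem~\ref{thm:links}. We first derive three properties of bundle-free graphs. We then find a single link, and finally pack many of them.

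\subsection{Properties of bundle-free graphs}

\begin{lemma}\label{lem:nolong}
A bundle-free colored graph has no diffuse, $L$-spreading weighting.
\end{lemma}
\begin{proof}
Suppose that it has one, and let $W$ be the stationary walk with $L$ steps. By Lemma~\ref{lem:walk}(1), there are vertices $u,v$ such that the event
\[
\mathcal E=\{W\text{ goes from $u$ to $v$ and has load at most }\beta\}
\]
has probability at least $3/(4n^2)\ge2^{-3L}$. Fix one walk $W_0$ in $\mathcal E$. Let $F=\odd(W)\oplus\odd(W_0)$, with $W$ conditioned on $\mathcal E$. Then $F$ has at most $2L$ edges, load at most $2\beta$, and even degrees.

Let $F^*$ have maximum degree at most $2\beta$. If $F\subseteq F^*$, then $\odd(W)\subseteq F^*\cup\odd(W_0)$, and this union has maximum degree at most $3\beta$. By Lemma~\ref{lem:walk}(2),
\[
\Pr[F\subseteq F^*]\le2^{3L}(16\beta/K)^{L/2}\le2^{-14L}.
\]
So $F$ is a bundle of size $2L$, a contradiction.
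\end{proof}

\begin{lemma}\label{lem:novertex}
If $G$ is bundle-free and $S$ is a set of at most $L$ vertices, then $\dens(G_S)\le K$.
\end{lemma}
\begin{proof}
Otherwise, $G_S$ has a subgraph $G'$ with minimum degree greater than $K$. Let $k=\lceil\log L\rceil$. Starting from a fixed vertex of $G'$, grow a random path $W$ in $G'$. At each step, choose uniformly among the edges that have a new color and lead to a new vertex. Stop after $k$ steps if the current vertex is in $S$, and after $k+1$ steps otherwise. Each step has at least $K-2k\ge K/2$ choices. Since every edge of $G'$ meets $S$, the path ends in $S$.

Some endpoint has probability at least $1/L\ge2^{-k}$. Condition on it, fix one path $W_0$ with this endpoint, and let $F=W\oplus W_0$. This set has at most $4k$ edges, load at most $4$, and even degrees. If $F\subseteq F^*$ and $F^*$ has maximum degree at most $2\beta$, then all steps of $W$ lie in $F^*\cup W_0$, which has maximum degree at most $3\beta$. Hence $\Pr[F\subseteq F^*]\le2^k(6\beta/K)^k\le2^{-28k}$. So $F$ is a bundle of size $4k$, a contradiction.
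\end{proof}

The third property lets us discard vertices of very large degree.

\begin{lemma}\label{lem:hubs}
A bundle-free colored graph $G$ has a subgraph with maximum degree at most $4L^4$ and at least $e(G)/2-gn$ edges.
\end{lemma}
\begin{proof}
Let $U$ be the set of vertices of degree greater than $4L^4$. It is enough to show that $e(G_U)\le e(G)/2+gn$, so suppose otherwise. Set $K_v=L^4$ for $v\in U$, and $K_v=K$ for the other vertices. Then $\sum_vK_v\le e(G)/2+Kn$. By~\eqref{eq:params},
\[
K+512\lambda^2\log(2L)K\le\lambda^3K\le g .
\]
So we may apply Theorem~\ref{thm:spreading} to $G_U$, with $\mathcal X$ the set of vertices, $k=L$, and $D=K$. Its density hypothesis holds by Lemma~\ref{lem:novertex}. We obtain a weighting $\mu$ of $G_U$ that is diffuse for these thresholds and $L$-spreading for every vertex.

We claim that $\mu$ is also $L$-spreading for every color $c$. Let $uv$ be an edge of $G_U$ with $u\in U$. Since $\mu(uv)\le\mu(u)/L^4$ and $\mu(uv)\le\mu(v)$,
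\[
2\mu(uv)f(u)f(v)\le\mu(uv)\big(L^2f(u)^2+L^{-2}f(v)^2\big)\le L^{-2}\big(\mu(u)f(u)^2+\mu(v)f(v)^2\big).
\]
The edges of color $c$ form a matching. Therefore the left side of~\eqref{eq:spread} is at most $\lambda L^{-2}\sum_v\mu(v)f(v)^2$, and the claim follows from $\lambda\le L$. All the thresholds are at least $K$, so $\mu$ contradicts Lemma~\ref{lem:nolong}.
\end{proof}

\subsection{Finding one link}

\begin{lemma}\label{lem:onelink}
Let $G$ be a clean, bundle-free, bipartite colored graph with sides $A$ and $B$. If $e(G)>g\,v(G)$, then $G$ contains a link with both ends in $A$.
\end{lemma}
\begin{proof}
Let $D_i=K\lambda^{3i}$, and note that $D_{a+1}=R^{6+3/a}\le g$. For $0\le i\le a$, call a subgraph $G'$ of $G$ an \emph{$i$-trap} if $e(G')>D_i\,v(G')$ and $G'$ has at most $R^i$ colors. We also call $G$ itself an $(a+1)$-trap. There is no $0$-trap, because a graph with one color is a matching. Let $i\ge1$ be the least index for which an $i$-trap $G'$ exists, and put $k=R^{i-1}\le L$.

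\parhead{Step 1: a spreading weighting of the trap.} Let $S$ be a set of at most $k$ labels. Since there is no $(i-1)$-trap, the edges whose color is in $S$ have density at most $D_{i-1}$. By Lemma~\ref{lem:novertex}, the edges that meet a vertex in $S$ have density at most $K\le D_{i-1}$. So $\dens(G'_S)\le2D_{i-1}$. By~\eqref{eq:params},
\[
K+1024\lambda^2\log(2k)D_{i-1}\le\lambda^3D_{i-1}=D_i<e(G')/v(G').
\]
Theorem~\ref{thm:spreading} now gives a diffuse, $k$-spreading weighting of $G'$. By Lemma~\ref{lem:nolong} we have $k\ne L$, so $i\le a$. Hence $G'$ has at most $Rk$ colors.

\parhead{Step 2: two walks with the same colors.} The stationary walk $W$ with $k$ steps ends in $A$ with probability $1/2$. By Lemma~\ref{lem:walk}(1), we can fix a starting vertex from which, with probability at least $1/4$, the walk ends in $A$ and has load at most $\beta$. Call such walks \emph{good}.

The set of colors that $W$ uses an odd number of times has at most $k$ elements. It therefore takes at most $\sum_{j\le k}\binom{Rk}{j}\le(3R)^k$ values. So the good walks with some particular such set have total probability at least $\frac14(3R)^{-k}$. By Lemma~\ref{lem:walk}(2), the good walks with any one value of $\odd(W)$ have total probability at most
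\[
(16\beta/R^3)^{k/2}<\tfrac14(3R)^{-k}.
\]
Hence there are good walks $W_1,W_2$ such that $F=\odd(W_1)\oplus\odd(W_2)$ is nonempty and uses every color an even number of times. This set has at most $2L$ edges and load at most $2\beta$. If the two walks ended at the same vertex, then $F$ would be an even set, which is impossible as $G$ is clean. So $F$ is a link between their final vertices, both of which lie in $A$.
\end{proof}

\subsection{Packing links: proof of Theorem~\ref{thm:links}}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Let $G'$ be the subgraph given by Lemma~\ref{lem:hubs}. It suffices to find $(e(G')-64gn)/(2^{14}g\log L)$ links in $G'$, and we may assume that this number is positive.

\parhead{Step 1: choosing a core.} Let $V_D$ be the vertex set of the largest subgraph of $G'$ with minimum degree at least $D$. Delete the vertices of $G'$ one by one, always choosing a vertex of minimum degree. A vertex outside $V_D$ has degree less than $D$ when it is deleted. Therefore
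\[
e(G')\le64gn+\sum_D2D|V_D|,
\]
where $D$ runs over the numbers $64g\cdot2^i\le4L^4$ with $i\ge0$. There are at most $5\log L$ terms, so we can fix one such $D$ with
\begin{equation}\label{eq:core}
D|V_D|\ge\frac{e(G')-64gn}{10\log L}.
\end{equation}
Write $N=|V_D|$ and $r=D/(64g)$.

\parhead{Step 2: choosing the classes.} Put each color into one of $r$ classes, and each vertex of $V_D$ into one of two sides $A$ and $B$. All these choices are uniform and independent. Let $A_i$ be the set of vertices in $A$ that send at least $16g$ edges of class $i$ to $B$.

A vertex $v\in V_D$ has at least $D$ edges inside $V_D$, with distinct colors and distinct other ends. So the number of its edges of class $i$ into $B$ is binomial, with mean at least $D/(2r)=32g$, and is independent of the side of $v$. By Chebyshev's inequality, it is at least $16g$ with probability at least $1/2$. Thus $\Pr[v\in A_i]\ge1/4$, and we can fix an outcome with $\sum_i|A_i|\ge rN/4$.

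\parhead{Step 3: choosing the links.} We choose the links of class $i$ greedily. Call a vertex of $A_i$ \emph{free} if it is not yet an end of a link of this class. Call a vertex \emph{full} if it lies on $L^6$ links of this class. We never have more than $N/2$ links in the class, so there are at most $2LN/L^6$ full vertices. They meet at most $8N/L\le N$ edges of $G'$.

Suppose that at least $N/8$ vertices are free. Consider the edges of class $i$ between the free vertices and $B$ that avoid all full vertices. There are at least $2gN-N>gN$ of them, on at most $N$ vertices. By Lemma~\ref{lem:onelink}, they contain a link with two free ends, and we add it to the system.

When this process stops, class $i$ has at least $(|A_i|-N/8)/2$ links. The total number of links is at least $rN/16=DN/(1024g)$, which is enough by~\eqref{eq:core}. Each vertex lies on at most $rL^6\le4L^{10}$ links.
\end{proof}

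\section{Joining the Links}\label{sec:chain}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Let $\Gamma$ be the multigraph with one edge for each link, joining the two ends of that link. Each class is a matching in $\Gamma$. For a nonempty set $\mathcal F$ of links, let $\bigoplus\mathcal F$ be their symmetric difference.

The set $\bigoplus\mathcal F$ is nonempty. Indeed, the links of $\mathcal F$ in any one class have distinct ends, so they do not cancel, and the other classes use different colors. If $\mathcal F$ has even degree at every vertex of $\Gamma$, then $\bigoplus\mathcal F$ is an even set. Each link has load at most $2\beta$, and the colored graph is clean. We conclude the following.
\begin{equation}\label{eq:star}
\begin{gathered}
\text{If $\mathcal F$ is nonempty and has even degrees in $\Gamma$,}\\
\text{then some label appears in more than $28$ links of $\mathcal F$.}
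\end{gathered}
\end{equation}
In particular, $\Gamma$ is a simple graph with no cycle of length at most $28$.

Suppose that $\Gamma$ has more than $4Ln$ edges, and pass to a subgraph with minimum degree greater than $4L$. From a fixed vertex, grow a random path with $L$ steps. At each step, choose uniformly among the links that belong to an unused class and lead to a new vertex. There are always at least $2L$ choices. Call the path \emph{good} if no vertex lies on two of its links whose positions differ by $14$ or more.

Fix $t\ge15$, and condition on the first $t-14$ steps. At most $4L^2$ vertices lie on the links chosen so far, so at most $32L^{13}$ links contain one of these vertices. Since $\Gamma$ has no cycle of length at most $28$, at most two paths of length $14$ from the current vertex end with any given link. Each of them is followed with probability at most $(2L)^{-14}$. A union bound over $t$ shows that the path fails to be good with probability at most
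\[
L\cdot32L^{13}\cdot2\cdot(2L)^{-14}<\tfrac12 .
\]

Each path has probability at most $(2L)^{-L}$, so there are at least $\frac12(2L)^L>n$ good paths. Two of them end at the same vertex. Let $\mathcal F$ be the set of links that belong to exactly one of these two paths. It is nonempty and has even degrees in $\Gamma$. On a good path, each vertex lies on at most $14$ links, and each color appears in at most one link. So every label appears in at most $28$ links of $\mathcal F$, contradicting~\eqref{eq:star}.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Our construction superimposes random layers whose sizes grow geometrically, in the spirit of the graphs of Pyber, R\"odl and Szemer\'edi~\cite{PRS95}. An even subgraph cannot lie mostly within one layer. The early layers are too small to supply many of its edges, and in the late layers its colors are unlikely to pair up.

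\parhead{The construction.} Let $N=\lfloor n/3\rfloor$ and $B=2^{61}b$, and let $h$ be the largest integer with $4bB^h\le N$. Since $B\le(2b)^{61}$ and $n\ge(2b)^{200}$,
\[
h\ge\frac{\log n-64\log(2b)}{61\log(2b)}\ge\frac{\log n}{100\log(2b)} .
\]
Take disjoint sets $U,U',C_1,\dots,C_h$ with $|U|=|U'|=N$ and $|C_i|=B^i$. Together they have at most $n$ elements. For each $i\in[h]$, choose a uniformly random perfect matching $M_i$ between $U$ and $U'$. Extend each edge of $M_i$ to a triple by adding a uniformly random color from $C_i$. All choices are independent. We say that these triples form \emph{layer $i$}.

\begin{lemma}\label{lem:firstmoment}
The expected number of $b$-bounded even subgraphs of this $3$-graph is at most $1/6$.
\end{lemma}
\begin{proof}
Consider such a subgraph with $t$ edges, of which $t_i$ are in layer $i$. Each vertex of $U$ that it covers has degree at least $2$, and lies in only one edge of each layer. Each color is used at most $b$ times. Hence
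\begin{equation}\label{eq:caps}
t_i\le t/2,\qquad t_i\le bB^i,\qquad t\le2bB^h\le N/2 .
\end{equation}

On $U\cup U'$, the subgraph is a multigraph with even degrees, so it splits into closed trails. Number its edges $1,\dots,t$. It is then described by a permutation $\sigma$ of $[t]$, vertices $x_1,\dots,x_t$, and a word $z\in[h]^t$: edge $s$ joins $x_s$ to $x_{\sigma(s)}$ and lies in layer $z_s$. Each subgraph has at least $t!$ descriptions, while there are at most $t!\,(2N)^t$ choices for $\sigma$ and the vertices.

Any $t\le N/2$ distinct edges lie in prescribed matchings with probability at most $(2/N)^t$. Given this, the colors in layer $i$ all have even multiplicity with probability at most $\min\{1,(t/B^i)^{t_i/2}\}$, by a union bound over the pairings of the $t_i$ edges. So the expected number of subgraphs with $t$ edges is at most
\begin{equation}\label{eq:words}
4^t\sum_z\prod_{i=1}^h\min\{1,(t/B^i)^{t_i/2}\},
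\end{equation}
where the sum is over the words $z$ whose letter counts $t_i$ satisfy~\eqref{eq:caps}.

Let $j\ge0$ be the least integer with $t<8bB^{j+1}$. We have
\[
\sum_{i\le j}t_i\le\frac t4\qquad\text{and}\qquad\sum_{i\le j}(j+1-i)\,t_i\le\frac t2 .
\]
Indeed, the sums are empty if $j=0$. Otherwise they are at most $2bB^j$ and $4bB^j$ respectively, and $8bB^j\le t$. Since $t_{j+1}\le t/2$, at least $t/4$ edges lie in layers $i\ge j+2$.

Put $y_i=2^{-|i-j-1|}$, so that $\sum_iy_i\le3$. For $i\ge j+2$,
\[
(t/B^i)^{1/2}\le(8b/B)^{(i-j-1)/2}=2^{-29(i-j-1)}\le2^{-28}y_i .
\]
Consequently, the term of $z$ in the sum in~\eqref{eq:words} is at most $2^{t/2}\cdot2^{-7t}\prod_{s=1}^ty_{z_s}$. Summing over all words bounds~\eqref{eq:words} by $(12\sqrt2/128)^t\le7^{-t}$. Finally, $\sum_{t\ge1}7^{-t}=1/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Each layer comes from a matching and has its own colors. So two triples can share two vertices only if they come from the same pair in two different matchings. The expected number of such coincidences is $\binom h2$. By Markov's inequality and Lemma~\ref{lem:firstmoment}, some outcome has at most $h^2$ coincidences and no $b$-bounded even subgraph. Delete one triple from each coincidence. The remaining $3$-graph is linear, and it has at least
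\[
hN-h^2\ge\frac{hN}{2}\ge\frac{n\log n}{800\log(2b)}
\]
edges.
\end{proof}

\begin{thebibliography}{BHH{\etalchar{+}}08}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[BHH+08]{BHHRRS08}
B.~Barak, M.~Hardt, I.~Haviv, A.~Rao, O.~Regev, and D.~Steurer.
Rounding parallel repetitions of unique games.
In \emph{FOCS}, 2008.

\bibitem[BKN+26]{BKNPW26}
A.~S.~Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti, and R.~Wang.
The hypergraph Moore bound.
arXiv:2607.14068, 2026.

\bibitem[DHL+12]{DHL12}
D.~Dellamonica~Jr., P.~Haxell, T.~\L uczak, D.~Mubayi, B.~Nagle, Y.~Person, V.~R\"odl, M.~Schacht, and J.~Verstra\"ete.
On even-degree subgraphs of linear hypergraphs.
\emph{Combinatorics, Probability and Computing}, 21:113--127, 2012.

\bibitem[Fei08]{Fei08}
U.~Feige.
Small linear dependencies for binary vectors of low weight.
In \emph{Building Bridges: Between Mathematics and Computer Science}, Springer, 2008.

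\bibitem[Gil98]{Gil98}
D.~Gillman.
A Chernoff bound for random walks on expander graphs.
\emph{SIAM Journal on Computing}, 27:1203--1220, 1998.

\bibitem[GKM22]{GKM22}
V.~Guruswami, P.~K.~Kothari, and P.~Manohar.
Algorithms and certificates for Boolean CSP refutation: smoothed is no harder than random.
In \emph{STOC}, 2022.

\bibitem[JS23]{JS23}
O.~Janzer and B.~Sudakov.
Resolution of the Erd\H{o}s--Sauer problem on regular subgraphs.
\emph{Forum of Mathematics, Pi}, 11, 2023.

\bibitem[JST22]{JST22}
O.~Janzer, B.~Sudakov, and I.~Tomon.
Regular subgraphs of linear hypergraphs.
arXiv:2208.10457, 2022.

\bibitem[NV08]{NV08}
A.~Naor and J.~Verstra\"ete.
Parity check matrices and product representations of squares.
\emph{Combinatorica}, 28:163--185, 2008.

\bibitem[PRS95]{PRS95}
L.~Pyber, V.~R\"odl, and E.~Szemer\'edi.
Dense graphs without $3$-regular subgraphs.
\emph{Journal of Combinatorial Theory, Series B}, 63:41--54, 1995.

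\bibitem[SH26]{SH26}
A.~Schmidhuber and M.~B.~Hastings.
A spectral proof of the hypergraph Moore bound.
arXiv:2607.26028, 2026.

\end{thebibliography}

\end{document}
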